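\documentclass[12pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\st}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A short computation of the profinite completions of Pervova's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pervova's theorems on the
$GGS$- and $EGS$-groups with nonsymmetric accompanying vector. The
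former have the congruence property. The latter do not, and their
congruence kernel is a projective limit of permutation modules over
$\F$. The proof presents the profinite completion of an $EGS$-group
as a projective limit of wreath products, so it also shows that the
completion splits over the kernel. Periodicity is not used.
\end{abstract}

\tableofcontents

\section*{Introduction}

A group $\Lambda$ of automorphisms of a regular rooted tree $T$ has
two natural completions. One is the profinite completion
$\hat\Lambda$, built from all finite quotients. The other is the
closure $\bar\Lambda$ in $\Aut T$, built from the actions on the
levels of $T$. They are related by an epimorphism
$\sigma:\hat\Lambda\to\bar\Lambda$, and one asks: {\em is $\sigma$
injective, and if not, what is its kernel?}

Pervova \cite{Per} answered this for two families of periodic groups
acting on the $p$-regular tree, each defined by a nonsymmetric vector
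over $\F$. For the $GGS$-groups $G=\langle a,b\rangle$ the map
$\sigma$ is injective. For the $EGS$-groups
$\Gamma=\langle a,b,c\rangle$ it is not, and its kernel is an
explicit projective limit of elementary abelian $p$-groups. Her proof
quotes the abelianizations and the branch structure of the groups
from earlier work. It then finds the normal subgroups by inductions
on word length, and the kernel by classifying convergent sequences.

Parts of this have since been reproved and extended. Bartholdi,
Siegenthaler and Zalesskii \cite{BSZ} developed a general theory of
congruence kernels of branch groups, and used it to obtain the module
structure of the kernel in Pervova's examples. Fern\'andez-Alcober,
Garrido and Uria-Albizuri \cite{FGU} proved the congruence property
for all $GGS$-groups with nonconstant vector. They combine a
commutator argument of Grigorchuk \cite{Gr} with the branch structure
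from \cite{FZ}, which is obtained there by normalizing the vector and
distinguishing several cases. Thillaisundaram and Uria-Albizuri
\cite{TU} treated the larger class of multi-$EGS$ groups; see also the
correction recorded in \cite{KT}.

Here we prove all of Pervova's main theorems directly from the
definitions. The proof is shorter for three reasons. First, the
branch structure comes from one centralizer argument, with no
normalization and no cases (Lemma~\ref{branchG}). Second, instead of
the abelianization we need only one homomorphism
$\partial_c:\Gamma\to\F$, which can be read off the action on infinite
words (Lemma~\ref{count}). Third, applying $\partial_c$ to the
sections at level $n$ maps $\Gamma$ onto a wreath product, and these
wreath products are cofinal among the finite quotients of $\Gamma$
(Proposition~\ref{wreath}). The kernel of $\sigma$ is then the limit
of their base groups. No length function and no general theory of
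congruence kernels is needed. The steps adapted from earlier work are
credited where they occur.

Our main statements are Theorems~\ref{cspG}, \ref{nocsp},
\ref{completion} and \ref{kernel}. They contain, in this order,
Theorems 2.1, 3.1, 3.3 and 3.4 of \cite{Per}. The groups are
introduced in Section~\ref{defs}, the $GGS$-groups are dealt with in
Section~\ref{ggs}, and the $EGS$-groups in Section~\ref{egs}.

\section{The groups and their basic properties}\label{defs}

Let $p$ be an odd prime, let $A=\F=\{0,1,\ldots,p-1\}$, and let $T$ be
the tree of finite words over $A$. Its $n$th level is $A^n$.
Automorphisms act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
For a group $K$ we write $K'=[K,K]$ and $\gamma_3(K)=[K',K]$.

The {\em section} $g_v\in\Aut T$ of $g\in\Aut T$ at a vertex $v$ is
defined by $(vw)^g=v^gw^{g_v}$. We write $k*v$ for the automorphism
that sends $vw$ to $vw^k$ and fixes all words not beginning with $v$.
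Then
\begin{equation}\label{rules}
(gh)_v=g_vh_{v^g},\qquad (k*v)^g=k^{g_v}*v^g,\qquad (k*w)*v=k*(vw).
\end{equation}
For $K\leq\Aut T$ put $K^{[n]}=\prod_{|v|=n}K*v$, a direct product of
$p^n$ copies of $K$. The subgroup of $K$ fixing level $n$ pointwise is
$\st_K(n)$, so that the closure of $K$ is
$\bar K=\varprojlim K/\st_K(n)$.

\begin{definition}
The group $K$ has the {\em congruence property} if each subgroup of
finite index in $K$ contains $\st_K(n)$ for some $n$.
\end{definition}

Fix a vector $(\alpha_1,\ldots,\alpha_{p-1})$ over $\F$, the {\em
accompanying vector}, with indices read modulo $p$. We assume
throughout that it is {\em nonsymmetric}, that is,
$\alpha_i\neq\alpha_{-i}$ for some $i$. Replacing $i$ by $-i$ if
necessary, and noting that the vector is not constant, we can fix
indices $1\leq i\leq p-1$ and $1\leq j\leq p-2$ with
\begin{equation}\label{ij}
\alpha_i\neq\alpha_{-i},\qquad \alpha_i\neq0,\qquad
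\alpha_j\neq\alpha_{j+1}.
\end{equation}
The periodicity condition $\sum\alpha_x=0$ of \cite{Per} is not
imposed.

Define $a\in\Aut T$ by $(xw)^a=(x+1)w$ for $x\in A$. Let $b$ and $c$
be the automorphisms that fix the first level and have the following
sections at $0,1,\ldots,p-1$:
$$b=(a^{\alpha_1},\ldots,a^{\alpha_{p-1}},b),\qquad
c=(c,a^{\alpha_1},\ldots,a^{\alpha_{p-1}}).$$
Each of $a,b,c$ has order $p$. The {\em $GGS$-group} is
$G=\langle a,b\rangle$ and the {\em $EGS$-group} is
$\Gamma=\langle a,b,c\rangle$. We also use $F=\langle a,c\rangle$. From
now on $\Lambda$ is one of $G$, $F$, $\Gamma$, and $s$ is one of its
generators other than $a$.

For $k\in\F$ put $b^{(k)}=b^{a^{k+1}}$ and $c^{(k)}=c^{a^k}$.
Conjugation by $a$ shifts the first-level sections, so
\begin{equation}\label{sections}
(s^{(k)})_k=s,\qquad (s^{(k)})_x=a^{\alpha_{x-k}}\quad(x\in A,\ x\neq k).
\end{equation}
The elements $s^{(k)}$ generate $\st_\Lambda(1)$, which has index $p$
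and contains $\Lambda'$. By (\ref{sections}), all sections of elements
of $\Lambda$ lie in $\Lambda$, and for each $x\in A$ the homomorphism
$g\mapsto g_x$ maps $\st_\Lambda(1)$ {\em onto} $\Lambda$. By
induction, $\Lambda$ is transitive on every level. Conjugating by
$\st_\Lambda(1)$ and by $a$, we also see that for
$L\trianglelefteq\Lambda$,
\begin{equation}\label{down}
M=\{h\in\Lambda: h*0\in L\}\ \text{ is normal in }\Lambda,
\ \text{ and }\ M^{[1]}\leq L.
\end{equation}

Finally, let $R=\F[t]/(t^p-1)$. An elementary abelian $p$-group on
which $\langle a\rangle$ acts is an $R$-module, with $t$ acting as
$a$. Since $f^p=f(1)$ for all $f\in R$,
\begin{equation}\label{unit}
f\in R\ \text{ is invertible whenever }\ f(1)\neq0.
\end{equation}

\subsection{Branching in the $GGS$-group}

The next lemma is known; see \cite[Lemma 1.2]{Per} and
\cite[Section 3]{FZ}. The elements used in our proof also appear in
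\cite{FZ}. The centralizer argument takes the place of the case
analysis made there.

\begin{lemma}\label{branchG}
If $\Lambda=G$ or $\Lambda=F$, then
$(\Lambda')^{[1]}\leq\gamma_3(\Lambda)$.
\end{lemma}

\begin{proof}
Here $\Lambda=\langle a,s\rangle$. Let
$L=\gamma_3(\Lambda)\cap(\Lambda')^{[1]}$, a normal subgroup of
$\Lambda$, and define $M\leq\Lambda'$ by (\ref{down}). Consider
$$y=[s^{(0)},s^{(i)}]=(y_0*0)(y_i*i),\qquad
y_0=[s,a^{\alpha_{-i}}],\quad y_i=[a^{\alpha_i},s].$$
Since $s^{(0)}\equiv s^{(i)}$ modulo $\Lambda'$, we have $y\in L$.
Since $\alpha_i\neq0$, the conjugates of $y_i$ generate $\Lambda'$.
Let $C\trianglelefteq\Lambda$ be the centralizer of $\Lambda'/M$ in
$\Lambda$.

\smallskip\noindent
{\em Step 1. If $g\in\st_\Lambda(1)$ and $g_x\in C$ for one $x\in A$,
then $g\in C^{[1]}$.}
Suppose that $g_0\in C$. For every $f\in\st_\Lambda(1)$, the group $L$
contains
$$[y^f,g]=\bigl([y_0^{f_0},g_0]*0\bigr)\bigl([y_i^{f_i},g_i]*i\bigr).$$
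The first factor is in $M*0\leq L$. Hence so is the second factor in
$L$, that is, $[y_i^{f_i},g_i]\in M$. As $f_i$ ranges over all of
$\Lambda$, we get $g_i\in C$. Applied to $g^{a^{-x}}$, this shows that
$g_x\in C$ implies $g_{x+i}\in C$. Since $i$ generates $\F$, the claim
follows.

\smallskip\noindent
{\em Step 2. $C=\Lambda$.}
Let $V=\st_\Lambda(1)/(\st_\Lambda(1)\cap C^{[1]})$. By Step 1, an
element of $\st_\Lambda(1)$ with a trivial first-level section is
trivial in $V$. This applies to every $[s^{(k)},s^{(l)}]$, because
$p\geq3$. So $V$ is elementary abelian, and hence an $R$-module. It
also applies to $(s^{(0)})^{\alpha_j}(s^{(1)})^{-\alpha_{j+1}}$, whose
section at $j+1$ is trivial. Thus the image of $s^{(0)}$ in $V$ is
annihilated by $\alpha_j-\alpha_{j+1}t$, which is invertible by
(\ref{ij}) and (\ref{unit}). Therefore $s^{(0)}\in C^{[1]}$, and $C$
contains $s$ and $a^{\alpha_i}$.

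\smallskip\noindent
{\em Step 3. $L=(\Lambda')^{[1]}$.}
By Step 2, $\Lambda'/M$ is central in $\Lambda/M$. So it is generated
by the image of $e=[a,s]$, and modulo $M$ we have $e^p\equiv1$,
$y_0\equiv e^{-\alpha_{-i}}$ and $y_i\equiv e^{\alpha_i}$. Hence
$(\Lambda')^{[1]}/M^{[1]}$ is an $R$-module generated by the image of
$e*0$. The image of $y$ is this generator multiplied by
$\alpha_it^i-\alpha_{-i}$, which is invertible by (\ref{ij}) and
(\ref{unit}). So $y$ generates the module too, and the submodule
$L/M^{[1]}$ is all of it.
\end{proof}

\subsection{Two properties of the $EGS$-group}

The passage from $G$ and $F$ to $\Gamma$ is as in
\cite[Section 3]{TU}.

\begin{lemma}\label{branchGamma}
$(\Gamma')^{[1]}\leq\gamma_3(\Gamma)$.
\end{lemma}

\begin{proof}
Define $M$ by (\ref{down}) for $L=\gamma_3(\Gamma)$. It contains $G'$
and $F'$ by Lemma~\ref{branchG}. Each first-level section of
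$[b^{(0)},c^{(1)}]$ lies in $G'$ or in $F'$, so this commutator is in
$M^{[1]}\leq L$. Modulo $L$ it is congruent to
$[b^{(0)},c^{(0)}]=[b,c]*0$. Thus the normal subgroup $M$ contains
$[a,b]$, $[a,c]$ and $[b,c]$, and hence $\Gamma'$.
\end{proof}

Next we show that the exponent sum of $c$ is well defined. We do so by
looking at germs at infinite words, a standard device for groups
generated by bounded automata (see, for example, \cite{JNS}).

\begin{lemma}\label{count}
There is a homomorphism $\partial_c:\Gamma\to\F$ with
$\partial_c(a)=\partial_c(b)=0$ and $\partial_c(c)=1$. For all
$g\in\Gamma$ it satisfies
\begin{equation}\label{sum}
\partial_c(g)=\sum_{x\in A}\partial_c(g_x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of infinite words ending in $000\ldots$, and
write $\xi|n$ for the prefix of $\xi$ of length $n$. Each of $a,b,c$
changes at most one letter of an infinite word, so $\Gamma$ permutes
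$\Omega$. We claim that for each $g\in\Gamma$ there is a finitely
supported function $\kappa_g:\Omega\to\F$ such that, for each
$\xi\in\Omega$,
$$g_{\xi|n}=c^{\kappa_g(\xi)}\quad\text{for all sufficiently large }n.$$
Such a function is unique, because $c$ has order $p$.

Along any $\xi\in\Omega$ the sections of $a$ and $b$ are eventually
trivial. So are those of $c$, except along $000\ldots$, where they all
equal $c$. Thus $\kappa_a=\kappa_b=0$, and $\kappa_c$ is the indicator
function of $000\ldots$. If the claim holds for $g$ and $h$, then by
(\ref{rules}) it holds for $gh$, with
$$\kappa_{gh}(\xi)=\kappa_g(\xi)+\kappa_h(\xi^g).$$
The generators have finite order, so the claim holds for all of
$\Gamma$. The last formula shows that
$\partial_c(g)=\sum_{\xi\in\Omega}\kappa_g(\xi)$ is a homomorphism,
and (\ref{sum}) follows from $\kappa_g(x\xi)=\kappa_{g_x}(\xi)$.
\end{proof}

\section{The completion of the $GGS$-group}\label{ggs}

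We first find a chain of subgroups that defines the profinite
topology, and then compare it with the level stabilizers. Both steps
are carried out for all three groups $\Lambda$ at once, so that they
also serve in Section~\ref{egs}.

\subsection{A chain of normal subgroups}

Following \cite{Per}, put $\HH_n=\HH_n(\Lambda)=(\Lambda')^{[n]}$. By
Lemmas~\ref{branchG} and \ref{branchGamma} we have $\HH_1\leq\HH_0$,
and hence
$$\Lambda'=\HH_0\geq\HH_1\geq\HH_2\geq\ldots.$$
These subgroups are normal in $\Lambda$ by (\ref{rules}). Each
$\Lambda/\HH_n$ is a finite $p$-group. Indeed,
$\Lambda/\st_\Lambda(n)$ embeds in an iterated wreath product of
groups of order $p$, and $\st_\Lambda(n)/\HH_n$ embeds in
$(\Lambda/\Lambda')^{p^n}$.

The following proposition is \cite[Theorem 3.2]{Per} when
$\Lambda=\Gamma$. The proof combines Grigorchuk's commutator argument
\cite[proof of Theorem 4]{Gr} with the observation of
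\cite[Lemma 2.5]{FGU}.

\begin{proposition}\label{normal}
Every nontrivial normal subgroup $N$ of $\Lambda$ contains some
$\HH_n$. In particular, so does every subgroup of finite index.
\end{proposition}

\begin{proof}
The subgroup $P=\{k_0:k\in\Lambda'\}$ of $\Lambda$ contains all
first-level sections of elements of $\Lambda'$, as one sees by
conjugating by $a$. The element $(s^{(0)})^{-1}s^{(1)}\in\Lambda'$ has
section $a^{\alpha_j-\alpha_{j+1}}\neq1$ at $j+1$ and section
$s^{-1}a^{\alpha_{-1}}$ at $0$. Hence $P=\Lambda$.

Choose $g\in N$ and a vertex $v$ with $v^g\neq v$, and put $w=v0$. For
$k\in\Lambda'$ we have $k*v\in\Lambda$, so $N$ contains
$$r=[g,k*v]=\bigl((k^{-1})^{g_v}*v^g\bigr)(k*v).$$
This element fixes $w$, and $r_w=k_0$. So for every $l\in\Lambda'$,
the group $N$ contains $[l*w,r]=[l,k_0]*w$. Since $P=\Lambda$, we get
$\gamma_3(\Lambda)*w\leq N$, and then $\Lambda'*(w0)\leq N$ by
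Lemmas~\ref{branchG} and \ref{branchGamma}. By (\ref{rules}) and
transitivity on levels, $\HH_{|v|+2}\leq N$.

Finally, $\Lambda$ is infinite, so a subgroup of finite index contains
a nontrivial normal subgroup.
\end{proof}

\subsection{Level stabilizers}

The next lemma is the circulant matrix argument of
\cite[Lemmas 2.2 and 2.3]{Per}, written in the ring $R$.

\begin{lemma}\label{second}
If $g\in\st_\Lambda(2)$ and $\partial_c(g)=0$, then $g\in\Lambda'$.
\end{lemma}

\begin{proof}
For $h\in\Lambda$ let $\partial_a(h)\in\F$ be such that $h$ acts on the
first level as $a^{\partial_a(h)}$. The homomorphism
$$\st_\Lambda(1)\to R,\qquad h\mapsto\sum_{x\in A}\partial_a(h_x)\,t^x,$$
vanishes on $g$. It sends $s^{(k)}$ to $t^kq$, where
$q=\sum_{x\neq0}\alpha_xt^x\neq0$. Write $g$ as a word in the elements
$s^{(k)}$, and let $\beta_k$ be the total exponent of $b^{(k)}$ and
$c^{(k)}$ in this word. Then $q\sum_k\beta_kt^k=0$, so
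$\sum_k\beta_k=0$ by (\ref{unit}). The exponents of the $c^{(k)}$ add
up to $\partial_c(g)=0$, and hence those of the $b^{(k)}$ add up to $0$
as well. As $s^{(k)}\equiv s$ modulo $\Lambda'$, we get
$g\in\Lambda'$.
\end{proof}

\begin{theorem}\label{cspG}
A $GGS$-group $G$ with nonsymmetric accompanying vector has the
congruence property. Thus $\hat G=\bar G=\varprojlim G/\st_G(n)$.
\end{theorem}

\begin{proof}
Since $\partial_c$ vanishes on $G$, Lemma~\ref{second} gives
$\st_G(2)\leq G'$. Therefore
$\st_G(n+2)\leq\st_G(2)^{[n]}\leq\HH_n(G)$ for all $n$, and
Proposition~\ref{normal} applies.
\end{proof}

\section{The two completions of the $EGS$-group}\label{egs}

In this section $\HH_n=\HH_n(\Gamma)$.

\subsection{Failure of the congruence property}

Put $z=b^{-1}c$, so that $\partial_c(z)=1$. As in \cite{Per}, the key
point is that $z$ can be placed at any vertex.

\begin{lemma}\label{z}
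For every vertex $v$, the element $z*v$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Let $Z=\langle z\rangle\Gamma'$, a normal subgroup of $\Gamma$. By
(\ref{sections}), $z*0=(b^{(0)})^{-1}c^{(0)}\in z\Gamma'$. Also
$\Gamma'*0\leq\Gamma'$ by Lemma~\ref{branchGamma}. So $Z*0\leq Z$.
Conjugation by $a$ gives $Z*x\leq Z$ for all $x\in A$, and induction on
$|v|$ gives $Z*v\leq Z$.
\end{proof}

\begin{theorem}\label{nocsp}
An $EGS$-group $\Gamma$ with nonsymmetric accompanying vector does not
have the congruence property.
\end{theorem}

\begin{proof}
For $|v|=n$ we have $z*v\in\st_\Gamma(n)$, and $\partial_c(z*v)=1$ by
(\ref{sum}). So the subgroup $\Ker\partial_c$, of index $p$, contains
no $\st_\Gamma(n)$.
\end{proof}

\subsection{The profinite completion}

Proposition~\ref{normal} already gives one description of
$\hat\Gamma$.

\begin{theorem}\label{completion}
$\hat\Gamma$ is the projective limit of the finite $p$-groups
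$\Gamma/\HH_n$ under the natural projections. \qed
\end{theorem}

To see the kernel of $\sigma$ we use a second system of quotients. Let
$\mathcal M_n$ be the additive group of functions $A^n\to\F$. Define
$\theta_{n+1}:\mathcal M_{n+1}\to\mathcal M_n$ by
$$(\theta_{n+1}m)(v)=\sum_{x\in A}m(vx).$$
Let $W_n=\mathcal M_n\rtimes(\Gamma/\st_\Gamma(n))$ be the
permutational wreath product, with multiplication
$$(m,g)(m',g')=\bigl(v\mapsto m(v)+m'(v^g),\ gg'\bigr).$$
The map $\theta_{n+1}$ on the first factor and the natural projection
on the second define a homomorphism $W_{n+1}\to W_n$. Put
$$\rho_n:\Gamma\to W_n,\qquad
\rho_n(g)=\bigl(v\mapsto\partial_c(g_v),\ g\st_\Gamma(n)\bigr).$$
By (\ref{rules}) this is a homomorphism. By (\ref{sum}) it is the
composite of $\rho_{n+1}$ with $W_{n+1}\to W_n$.

\begin{proposition}\label{wreath}
Each $\rho_n$ is surjective, and $\Ker\rho_{n+2}\leq\HH_n$.
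Consequently the maps $\rho_n$ induce an isomorphism
$\hat\Gamma\cong\varprojlim W_n$.
\end{proposition}

\begin{proof}
For $|v|=n$, the element $z*v$ of Lemma~\ref{z} is mapped to
$(\delta_v,1)$, where $\delta_v$ is the indicator function of $v$. So
the image of $\rho_n$ contains $\mathcal M_n$. It also projects onto
$\Gamma/\st_\Gamma(n)$, and is therefore $W_n$.

Let $g\in\Ker\rho_{n+2}$ and $|v|=n$. Then $g_v\in\st_\Gamma(2)$, and
$\partial_c(g_v)=0$ because $g\in\Ker\rho_n$. By Lemma~\ref{second},
$g_v\in\Gamma'$. Since $g$ fixes level $n$, this means that
$g\in\HH_n$.

By Proposition~\ref{normal}, the subgroups $\Ker\rho_n$ are thus
cofinal among the subgroups of finite index, which gives the last
assertion.
\end{proof}

\subsection{The congruence kernel}

Let $\mathcal M$ be the projective limit of the system
$$\mathcal M_0\xleftarrow{\ \theta_1\ }\mathcal M_1
\xleftarrow{\ \theta_2\ }\mathcal M_2\xleftarrow{\ \theta_3\ }\ldots.$$
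Its elements are the functions $m:T\to\F$ with
$m(v)=\sum_{x\in A}m(vx)$ for all $v$. The group $\bar\Gamma$ acts on
$\mathcal M$ through its action on $T$.

\begin{theorem}\label{kernel}
Let $\Gamma$ be an $EGS$-group with nonsymmetric accompanying vector.
There is an isomorphism of profinite groups
$$\hat\Gamma\cong\mathcal M\rtimes\bar\Gamma$$
under which $\sigma:\hat\Gamma\to\bar\Gamma$ becomes the projection
onto the second factor. Hence
$\Ker\sigma\cong\mathcal M=\varprojlim(\mathcal M_n,\theta_n)$, an
infinite abelian profinite group of exponent $p$.
\end{theorem}

\begin{proof}
The maps $W_{n+1}\to W_n$ act on the two factors separately. So
Proposition~\ref{wreath} gives
$$\hat\Gamma\cong\varprojlim W_n=\bigl(\varprojlim\mathcal M_n\bigr)
\rtimes\bigl(\varprojlim\Gamma/\st_\Gamma(n)\bigr)
=\mathcal M\rtimes\bar\Gamma.$$
The projection onto $\bar\Gamma$ is continuous and restricts to the
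identity on the dense subgroup $\Gamma$, so it is $\sigma$. Finally,
$\mathcal M_n\cong\F^{\,p^n}$ and every $\theta_n$ is onto, so
$\mathcal M$ is infinite, abelian and of exponent $p$.
\end{proof}

\begin{remark}
The system in \cite[Theorem 3.4]{Per} is the one above with
$\mathcal M_0$ replaced by the trivial group, which does not affect
the limit. In the notation of \cite{BSZ}, $\mathcal M$ is the module
$\F[[A^\omega]]$. We have not seen the splitting stated before, but it
can also be deduced from known results: $\bar\Gamma=\bar G$ (see
\cite[Proposition 3.11]{KT}) and $\bar G=\hat G$, so the natural map
$\hat G\to\hat\Gamma$ is a section of $\sigma$.
\end{remark}

\end{document}
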